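\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Top}{top}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
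\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On global attraction to solitary waves for the Klein--Gordon field
coupled to nonlinear oscillators in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the complex Klein--Gordon field on the line coupled to $N$
strictly nonlinear polynomial oscillators with $\mathbf{U}(1)$ symmetry.
A.\,I.~Komech and A.\,A.~Komech proved that all finite energy solutions
approach the set of solitary waves if the distances between the oscillators
are below a bound which is exponentially small in $N$. We show that for
$N\ge4$ no smallness is needed: the attraction holds for \emph{almost all
positions} of the oscillators, simultaneously for \emph{all} admissible
nonlinearities.

For $N\le3$ the same is true unless the degrees of the forces are $(q,q)$,
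$(3,5,3)$, $(q,q',qq')$ or $(qq',q',q)$. This list is exact: for each of its
entries we construct multifrequency solitary waves on an open set of
positions. For every $N\ge2$ some positions have to be excluded.
\end{abstract}

\section{Introduction}

Finite energy solutions of a generic $\mathbf{U}(1)$-invariant dispersive
Hamiltonian equation are expected to approach, locally in space, the set of
solitary waves $\phi(x)e^{-i\omega t}$; see the surveys \cite{KK08,KoKo}.
This was proved for the Klein--Gordon field with one nonlinear oscillator in
\cite{KK07}, and with several oscillators in \cite{KK10}. Related results
concern mean field interactions \cite{KK09,C12}, a point interaction in three
dimensions \cite{Kop}, and discrete space-time \cite{C13}. Solutions with
compact time spectrum of translation invariant equations are treated in
\cite{C19}.

We study the model of \cite{KK10},
\begin{equation}\label{kg}
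\ddot\psi=\psi''-m^2\psi+\sum_{J=1}^N\delta(x-X_J)F_J(\psi(X_J,t)),
\qquad x\in\R,
\end{equation}
where $m>0$, $X_1<\dots<X_N$, and $F_J$ is a polynomial force of odd degree
$q_J\ge3$. The reason for the attraction is that a solution with more than
one frequency generates higher harmonics, which are radiated. For $N\ge2$ a
harmonic can avoid radiation by being a Dirichlet eigenmode of an interval
$(X_J,X_{J+1})$. In \cite{KK10} such trapped modes are ruled out by requiring
\begin{equation}\label{old}
\sqrt{m^2+\frac{\pi^2}{(X_{J+1}-X_J)^2}}>
m\max_{1\le I\le N}\min(q_1\cdots q_I,\ q_I\cdots q_N),
\qquad 1\le J<N,
\end{equation}
which forces all distances to be $O(3^{-N/2}/m)$. The same paper shows that
two identical cubic oscillators can support a multifrequency solution at
every sufficiently large distance. To our knowledge, no attraction theorem
for (\ref{kg}) beyond the range (\ref{old}) has appeared.

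Our main result shows that this example is not typical. For $N\ge4$ there is
a set of positions of full measure for which the attraction holds whatever
the polynomials $F_J$ are. Only the positions are generic; the coefficients
of the forces may be tuned to them in any way. We also find all the degrees
for which this statement fails when $N\le3$.

The proof starts from the omega-limit trajectories constructed in
\cite{KK10}, whose time spectrum is compact. From \cite{KK07,KK10} we also
take the use of the Titchmarsh theorem to compute the ends of the spectrum of
the nonlinear term. When trapped modes are present, this computation no
longer yields a contradiction, and we continue in four steps. First, we
split the oscillators into blocks according to the way in which the extreme
frequencies cancel. Second, we show that near these frequencies each block
obeys a nondegenerate system of two-term equations, and deduce that the
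spectrum is finite. Third, we apply the block decomposition to nonstandard
orderings of the frequencies, and find that the spectrum lies in an
arithmetic progression containing just two trapped frequencies. Finally, a
count of transcendence degrees leaves only the exceptional degrees listed in
the abstract.

The results are stated in Section~\ref{s-results}. Section~\ref{s-omega}
recalls what we need from \cite{KK10}. The four steps occupy
Sections~\ref{s-blocks}--\ref{s-point}. Section~\ref{s-examples} contains the
counterexamples, and Appendix~\ref{s-generic} shows that our condition on the
positions holds almost everywhere.

\section{Main results}\label{s-results}

\subsection*{Model}

The hypothesis on the forces is the same as in \cite{KK10}.

\begin{assumption}\label{A}
For $1\le J\le N$,
\[
F_J(\psi)=\sum_{n=1}^{p_J}\alpha_{J,n}|\psi|^{2n-2}\psi,
\qquad \alpha_{J,n}\in\R,\quad \alpha_{J,p_J}<0,\quad p_J\ge2 .
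\]
\end{assumption}

Thus $F_J=-\nabla U_J$, where $U_J$ is a polynomial in $|\psi|^2$ of degree
$p_J$ with a positive leading coefficient. The degree of $F_J$ is
$q_J=2p_J-1$.

The phase space is $\E=H^1(\R)\oplus L^2(\R)$. We write $\|\cdot\|_{\E,R}$
for the norm of $H^1(-R,R)\oplus L^2(-R,R)$ and set
$\dist(\Psi,\Phi)=\sum_{R=1}^\infty2^{-R}\|\Psi-\Phi\|_{\E,R}$.
By \cite[Theorem 2.4]{KK10}, any initial state in $\E$ gives rise to a unique
solution $\Psi=(\psi,\dot\psi)\in C(\R,\E)$ of (\ref{kg}), and this solution
is bounded in $\E$.

\subsection*{Nonresonant positions}

For $1\le J<N$ let $L_J=X_{J+1}-X_J$, and put
\[
\omega_{J,n}=\sqrt{m^2+\frac{\pi^2n^2}{L_J^2}}\quad(n\ge1),\qquad
\Lambda_J=m\min(q_1\cdots q_J,\ q_{J+1}\cdots q_N),\qquad
D_J=\{\pm\omega_{J,n}:\ \omega_{J,n}\le\Lambda_J\}.
\]
The finite set $D_J$ contains the frequencies which can be trapped between
$X_J$ and $X_{J+1}$. We also put
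\[
k(\omega)=\sqrt{\omega^2-m^2},\qquad E_J(\omega)=e^{ik(\omega)L_J},
\]
where the choice of the root is immaterial, and
$\kappa(\omega)=\sqrt{m^2-\omega^2}\ge0$ for $|\omega|\le m$. The
\emph{rational line} through real numbers $\lambda\ne\lambda'$ is the set
$\lambda+\Q(\lambda'-\lambda)$.

\begin{assumption}\label{B}
\leavevmode
\begin{itemize}
\item[(B1)] The numbers $\omega_{J,n}\le\Lambda_J$, indexed by the pairs
$(J,n)$, are linearly independent over $\Q$.
\item[(B2)] Let $J<K$, $\lambda\in D_J$, $\lambda'\in D_K$, and let $\cL$ be
the rational line through $\lambda$ and $\lambda'$. Then the numbers
\[
E_I(\omega),\qquad 1\le I<N,\quad\omega\in\cL,\quad
(I,\omega)\ne(J,\lambda),\,(K,\lambda'),
\]
are algebraically independent over the field $\Q(k(\omega):\omega\in\cL)$.
\end{itemize}
\end{assumption}

\begin{proposition}\label{p-generic}
For given $m$ and $N$ there is a set of Lebesgue measure zero in
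$(0,\infty)^{N-1}$ such that, for $(L_1,\dots,L_{N-1})$ outside this set,
Assumption~\ref{B} holds for all degrees $q_1,\dots,q_N$.
\end{proposition}

The proof is given in Appendix~\ref{s-generic}.

\subsection*{Solitary waves and the main theorem}

A \emph{solitary wave} is a solution $\phi(x)e^{-i\omega t}$ of (\ref{kg})
with $\omega\in\R$ and $\phi\in H^1(\R)$, possibly $\phi=0$. Let
$\bS\subset\E$ be the set of the corresponding states $(\phi,-i\omega\phi)$.

\begin{definition}
The degrees $(q_1,\dots,q_N)$ are \emph{exceptional} if they have one of the
forms
\[
(q,q),\qquad(3,5,3),\qquad(q,q',qq'),\qquad(qq',q',q).
\]
In particular, there are no exceptional degrees for $N\ge4$.
\end{definition}

\begin{theorem}[Main Theorem]\label{t-main}
Let Assumptions~\ref{A} and \ref{B} hold. Suppose that the degrees are not
exceptional, or that all the sets $D_J$ are empty. Then every solution
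$\Psi\in C(\R,\E)$ of (\ref{kg}) satisfies
\begin{equation}\label{attr}
\lim_{t\to\pm\infty}\dist(\Psi(t),\bS)=0 .
\end{equation}
In particular, if $N\ge4$, then for almost all positions $X_1<\dots<X_N$ the
attraction (\ref{attr}) holds for all forces satisfying Assumption~\ref{A}
and all finite energy solutions.
\end{theorem}

The proof also gives information on the omega-limit trajectories (defined in
Section~\ref{s-omega}) when the degrees are exceptional.

\begin{theorem}\label{t-finite}
Let Assumption~\ref{A} and condition {\rm(B1)} hold. Then every omega-limit
trajectory is a finite sum $\sum_j\phi_j(x)e^{-i(\omega_0+jd)t}$, where
$\omega_0,d\in\R$ and $j\in\Z$.
\end{theorem}

Neither the exceptional degrees nor the null set of positions can be
dispensed with.

\begin{theorem}\label{t-sharp}
In each of the following cases there are forces of the given degrees which
satisfy Assumption~\ref{A} and for which (\ref{attr}) fails for some
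solution:
\begin{enumerate}
\item $N\ge2$, $q_1=\dots=q_N=q$, and
$L_1=\dots=L_{N-1}>\pi/(m\sqrt{q^2-1})$;
\item the degrees are exceptional, and $(L_1,\dots,L_{N-1})$ is any point of
a certain nonempty open set, which depends on the degrees.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition (\ref{old}) implies that all $D_J$ are empty, and then
Assumption~\ref{B} is void. Hence Theorem~\ref{t-main} contains the main
theorem of \cite{KK10}.
\item For given degrees, the statement ``for almost all positions,
(\ref{attr}) holds for all forces and all solutions'' is true \emph{if and
only if} the degrees are not exceptional.
\item If only one set $D_J$ is nonempty, then (B2) is void, and (B1) holds
whenever $mL_J/\pi$ is transcendental.
\item We do not describe the attractor when (B1) fails. As in \cite{KK10},
the convergence is to the set $\bS$; convergence to a single orbit is not
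claimed.
\end{enumerate}
\end{remark}

\section{Omega-limit trajectories}\label{s-omega}

By time reversal it is enough to consider $t\to+\infty$. For a bounded
function $f(t)$ let $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$ and
$\Spec f=\supp\hat f$. Since $f$ is bounded, an isolated point $\omega$ of
$\Spec f$ contributes a pure harmonic $f[\omega]e^{-i\omega t}$ with
$f[\omega]\in\C\setminus\{0\}$. We put $f[\omega]=0$ for
$\omega\notin\Spec f$.

The next proposition collects Lemmas 3.1, 6.1, 7.2, Propositions 6.2, 7.3 and
Corollary 6.4 of \cite{KK10}. Their proofs do not use (\ref{old}).

\begin{proposition}[\cite{KK10}]\label{p-KK}
Let Assumption~\ref{A} hold, and let $\Psi\in C(\R,\E)$ be a solution. Every
sequence of times tending to $+\infty$ has a subsequence $t_j$ such that
$\Psi(t_j+t)\to(\beta(\cdot,t),\dot\beta(\cdot,t))$ in the metric $\dist$ for
each $t$, where $\beta$ solves (\ref{kg}) and is bounded in $H^1(\R)$. Away
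from the points $X_J$ the function $\beta$ is smooth, and its derivatives are
bounded uniformly in $t$ for bounded $x$. The sets $\Spec\beta(x,\cdot)$ lie
in a fixed compact set. Those for $x=X_1$ and $x=X_N$ lie in $[-m,m]$, and
\[
\hat\beta(x,\omega)=\hat\beta(X_1,\omega)e^{\kappa(\omega)(x-X_1)}
\ \ (x\le X_1),\qquad
\hat\beta(x,\omega)=\hat\beta(X_N,\omega)e^{-\kappa(\omega)(x-X_N)}
\ \ (x\ge X_N).
\]
\end{proposition}

Such a function $\beta$ is called an \emph{omega-limit trajectory}. To prove
(\ref{attr}), it suffices to show that each of them is a solitary wave.

We call the $J$th oscillator the \emph{site} $J$, and the interval
$(X_J,X_{J+1})$ the \emph{gap} $J$. The two half-lines are the gaps $0$ and
$N$. Put
\[
\beta_J=\beta(X_J,\cdot),\quad\theta_J^\pm=\beta'(X_J\pm0,\cdot),\quad
g_J=F_J(\beta_J),\quad
c_J(\omega)=\cos(k(\omega)L_J),\quad
s_J(\omega)=\frac{\sin(k(\omega)L_J)}{k(\omega)} .
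\]
The functions $c_J$, $s_J$ are entire and even, and the zeros of $s_J$ are
$\pm\omega_{J,n}$. Equation (\ref{kg}) gives
\begin{gather}
\theta_J^--\theta_J^+=g_J,\label{jump}\\
\hat\beta_{J+1}=c_J\hat\beta_J+s_J\hat\theta_J^+,\qquad
\hat\theta_{J+1}^-=-k^2s_J\hat\beta_J+c_J\hat\theta_J^+ .\label{transfer}
\end{gather}
The relations (\ref{transfer}) are inverted by replacing $s_J$ with $-s_J$.
Define
\[
\Sigma_J=\Spec\beta_J,\qquad\Gamma_J=\Spec g_J,\qquad
S_J=\Sigma_J\cup\Spec\theta_J^+=\Sigma_{J+1}\cup\Spec\theta_{J+1}^- .
\]
We call $S_J$ the spectrum of the gap $J$. By Proposition~\ref{p-KK},
$S_0=\Sigma_1$ and $S_N=\Sigma_N$. The sets $\Sigma_0$, $\Sigma_{N+1}$,
$D_0$, $D_N$ are taken to be empty. The \emph{ends} of a set are its minimum
and maximum. If $\Sigma_J\ne\emptyset$, let $a_J\le b_J$ be its ends, and let
$d_J=b_J-a_J$. A site is \emph{active} if $\Sigma_J$ has at least two points,
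and \emph{passive} otherwise.

\begin{lemma}\label{l-basic}
\begin{enumerate}
\item At a passive site $\Gamma_J\subset\Sigma_J$. At an active site the ends
of $\Gamma_J$ are $a_J-(p_J-1)d_J$ and $b_J+(p_J-1)d_J$.
\item Each of the sets $S_{J-1}$, $S_J$, $\Gamma_J$ lies in the union of the
other two.
\item $S_J\subset[-\Lambda_J,\Lambda_J]$ for $0<J<N$, and
$\Sigma_J\cup\Sigma_{J+1}\subset S_J\subset\Sigma_J\cup\Sigma_{J+1}\cup D_J$
for all $J$.
\item If one of the sets $S_J$ lies in $\omega_0+d\Z$, where $d\ge0$, then
all of them do.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Titchmarsh theorem \cite{Tit}, \cite[Theorem 4.3.3]{Hor}, the convex
hulls of the supports add under convolution of compactly supported
distributions. Applied to $\beta_J^n\bar\beta_J^{\,n-1}$, this gives (i).
Statement (ii) follows from (\ref{jump}) and $\Sigma_J\subset S_{J-1}\cap
S_J$, and it implies (iv). The bound in (iii) follows from (i) and (ii) by
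induction, starting from either half-line. The inclusions then follow from
the first relation in (\ref{transfer}).
\end{proof}

\emph{Until the end of Section~\ref{s-point} we assume that {\rm(B1)} holds
and that $\beta$ is not a solitary wave.} By Lemma~\ref{l-basic}\,(iv), each
$S_J$ then has at least two points. The reflection $x\mapsto-x$ exchanges
left and right, and the conjugation $\beta\mapsto\bar\beta$ exchanges the
upper and lower ends of the spectra. We usually state only one of several
symmetric assertions.

The next lemma is the spectral inflation of \cite{KK10}.

\begin{lemma}\label{l-infl}
Suppose that $S_I\cap D_I=\emptyset$ for all $I<J$. Then every site $I\le J$
is active, $S_{I-1}$ has the same ends as $\Sigma_I$, and $S_I$ has the same
ends as $\Gamma_I$.
\end{lemma}

\begin{proof}
We start from $S_0=\Sigma_1$. If $S_{I-1}$ and $\Sigma_I$ have the same ends,
then $I$ is active, and $S_I$ has the same ends as $\Gamma_I$ by
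Lemma~\ref{l-basic}\,(i),\,(ii). For $I<J$ these ends belong to
$\Sigma_{I+1}$ by Lemma~\ref{l-basic}\,(iii).
\end{proof}

\section{Decomposition into blocks}\label{s-blocks}

Let $V_J$ be the $\Q$-span of $D_J$, and let $V_{\le J}=\sum_{I\le J}V_I$ and
$V_{\ge J}=\sum_{I\ge J}V_I$. By (B1), the sum of all the $V_J$ is direct.
Linear independence of frequencies is always meant over $\Q$.

If all the sets $S_J$ are finite, the usual order may be replaced in this
section by any total order on their $\Q$-span which is compatible with
addition. Indeed, Lemma~\ref{l-basic}\,(i) is obvious for such an order. This
freedom is used in Section~\ref{s-line}.

\begin{definition}
Let $h_J^-<h_J^+$ be the ends of $S_{J-1}\cup S_J$.
\begin{enumerate}
\item Those of $h_J^\pm$ which are not in $\Sigma_J$ are the \emph{levels} of
the site $J$. A level which lies in the spectrum of an adjacent gap is an
\emph{input} from that gap.
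\item An active site is \emph{tight} if $h_J^\pm\in\Gamma_J$. In this case
$h_J^+-a_J=b_J-h_J^-=p_Jd_J$.
\item The site $J$ \emph{feeds} its neighbor $K$ if $\Sigma_J$ contains a
level of $K$. A gap is a \emph{link} if its two sites feed each other. A
\emph{block} is a maximal sequence of sites joined by links; it may consist
of one site.
\end{enumerate}
\end{definition}

An active site has two levels, and a passive site has at least one. By
Lemma~\ref{l-basic}, each level of $J$ lies in at least two of the sets
$S_{J-1}$, $S_J$, $\Gamma_J$. An input from the gap $I$ is an end of $S_I$,
and it lies in $D_I$ or in the spectrum of the neighbor across this gap.

The two sites of a link cannot feed each other through the same end of its
spectrum. Hence a link has an \emph{upper} site $J$ and a \emph{lower} site
$K$, and the ends of its spectrum are
\[
b_J=h_K^+,\qquad a_K=h_J^- .
\]
We call them the ends of the link, and $b_J-a_K$ its \emph{width}.

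\begin{proposition}\label{p-blocks}
Each block $\{J+1,\dots,K\}$ is of one of two types.
\begin{itemize}
\item \emph{One-sided block:} a single tight site which has inputs from only
one gap. The numbers $a_K$, $b_K$ are nonzero. They lie in $V_{\le J}$ if
this gap is $J$, and in $V_{\ge K}$ if it is $K$.
\item \emph{Two-sided block:} there are distinguished inputs
$\lambda\in V_{\le J}\setminus\{0\}$ from the gap $J$ and
$\lambda'\in V_{\ge K}\setminus\{0\}$ from the gap $K$, called the
\emph{terminals}. All links have the same width $W$, and $p_Id_I=W$ at the
tight sites. The rational line $\cL$ through the terminals contains the ends
of all links, and $a_I$, $b_I$ for all tight sites. Either the block is a
single tight site with one input from each gap, or each of its sites $I$ is
of one of the following kinds.
\begin{itemize}
\item[(a)] A tight interior site, upper in one link and lower in the other.
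\item[(b)] A passive interior site, upper in both links or lower in both.
\item[(c)] A \emph{closed end}: a tight site, one level of which is an input
from the link only, while the other is the terminal and is an input from the
outer gap only.
\item[(d)] An \emph{open end}. If $I$ is upper in its link, the terminal is
$h_I^-$; it is an input from both gaps and is not in $\Gamma_I$. If moreover
$I$ is active, then $h_I^+\in\Gamma_I$ is an input from the outer gap only.
If $I$ is lower in its link, the signs are reversed.
\end{itemize}
\end{itemize}
Moreover, if the gap $J$ is not a link, then the following statements and
their mirror images hold.
\begin{enumerate}
\item The inputs of the site $J+1$ from the gap $J$ lie in
$V_{\le J}\setminus\{0\}$. If there are two of them, they are opposite or
linearly independent. They are independent if exactly one of them lies in
$\Sigma_J$.
\item If $J+1$ does not feed $J$, then $a_J,b_J\in V_{\le J}$.
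\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Blocks with at least two sites.}
Let $I$ be upper in a link. The spectrum of this link has maximum $b_I$. So
if $h_I^+$ is a level, then it lies in $\Gamma_I$ and in the spectrum of the
other gap. Consequently, a site which is upper in two links is passive, and
both widths equal $b_I-h_I^-$. A site which is upper in one link and lower in
another is tight, and both widths equal $p_Id_I$.

Let $I$ be an end of the block, upper in its link. If $h_I^-$ is not an input
from the outer gap, then $h_I^-\in\Gamma_I$, so $I$ is active and is a closed
end with the terminal $h_I^+$. Otherwise we take $h_I^-$ as the terminal, and
all of (d) holds except possibly $h_I^-\notin\Gamma_I$.

The ends of the links, the terminals, and the numbers $a_I,b_I,h_I^\pm$ at
tight sites differ by rational multiples of $W$. Thus they lie on one
rational line $\cL$.

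\smallskip\noindent
\textbf{Step 2: Induction over the blocks.}
Two adjacent blocks never feed each other, so we can enumerate the blocks in
such a way that each comes after those which feed it. Statement (i) follows
from (B1) if $J$ does not feed $J+1$, because then the inputs lie in $D_J$.
It therefore suffices to do the following: assuming (i) and its mirror image
for the inputs of a block $\{J+1,\dots,K\}$ from the gaps $J$ and $K$, verify
the description of this block, and prove (i) for the gap $K$ when $K$ feeds
$K+1$. Note that any input from the gap $J$ is linearly independent of any
input from the gap $K$.

Suppose the block is a single site. No level is an input from both gaps, so
every level lies in $\Gamma_K$. Hence the site is active and tight, and the
block is one-sided or two-sided. In the one-sided case we use
\begin{equation}\label{hab}
h_K^+=p_Kb_K-(p_K-1)a_K,\qquad h_K^-=p_Ka_K-(p_K-1)b_K .
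\end{equation}
This substitution is invertible over $\Q$ and preserves the sum. So $a_K,b_K$
lie in the span of the inputs and are opposite or independent. In particular,
they are nonzero.

Suppose the block has several sites. The terminals are independent, so $\cL$
is the line through them, and
\begin{equation}\label{LV}
\cL\cap V_{\le J}=\{\lambda\},\qquad\cL\cap V_{\ge K}=\{\lambda'\},\qquad
\cL\cap V_I=\emptyset\quad(J<I<K).
\end{equation}
The same is true for a two-sided single site. If $h_I^-\in\Gamma_I$ in case
(d), then $I$ is tight, and $h_I^\pm$ are two points of $\cL$ which are inputs
from the same outer gap. This contradicts (\ref{LV}).

Now let $K$ feed $K+1$. Then an end of $S_K$ lies in $\Sigma_K$, so $K$ has
at most one input from the gap $K$, and such an input lies in $D_K$. If the
block is one-sided, its inputs come from the gap $J$. The inputs of $K+1$
from the gap $K$ lie in $\{a_K,b_K\}\cup D_K$ with
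$a_K,b_K\in V_{\le K-1}\setminus\{0\}$, and (i) follows. If the block is
two-sided, then $K$ is not an active open end, so both ends of $S_K$ lie on
$\cL$. They are independent, since $0\notin\cL$, and $\cL\subset V_{\le K}$.
This proves (i).

Finally, under the hypothesis of (ii), all inputs which the block containing
$J$ receives from its outer gaps lie in $V_{\le J}$. By the description of
the blocks, $a_J$ and $b_J$ lie in the span of these inputs; at an active
open end one uses one of the relations (\ref{hab}).
\end{proof}

\begin{corollary}\label{c-notV}
If the site $K$ is passive, or if $\max\Gamma_K>\max S_{K-1}$, then
$b_K\notin V_{K-1}$.
\end{corollary}

\begin{proof}
If $K$ is a one-sided block, its inputs come from the gap $K$, so
$b_K\in V_{\ge K}\setminus\{0\}$. In a two-sided block the hypothesis excludes
an active open end which is lower in its link. Hence $b_K\in\cL$. By
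(\ref{LV}), a point of $\cL\cap V_{K-1}$ can only be a level of $K$, which
$b_K$ is not.
\end{proof}

\section{Finiteness of the spectrum}\label{s-finite}

\subsection*{Equations near the levels}

Let $\cA$ be the algebra of bounded functions with compact spectrum in
$(-\infty,0]$. They extend to entire functions bounded in the upper
half-plane. We say that the point $-\delta$ of the spectrum, or the harmonic
$e^{i\delta t}$, has \emph{depth} $\delta$. For $f,g\in\cA$ write $f\sim g$
if $0\notin\Spec(f-g)$. By the Titchmarsh theorem, $fg\sim0$ implies $f\sim0$
or $g\sim0$. Put
\[
u_J=e^{ib_Jt}\beta_J,\qquad v_J=e^{-ia_Jt}\bar\beta_J .
\]
These functions belong to $\cA$ and are not $\sim0$.

If $h_J^+$ is a level, we multiply (\ref{jump}) by $e^{ih_J^+t}$ and call the
result the \emph{equation of} $v_J$. If $h_J^-$ is a level, we multiply
(\ref{jump}) by $e^{ih_J^-t}$ and conjugate; this is the \emph{equation of}
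$u_J$. All three terms of these equations belong to $\cA$.

Fix a block. Take both $u_I$ and $v_I$ at each tight site. At any other site
take $u_I$ if it is upper in its links, and $v_I$ if it is lower. Join $u_I$
to $v_I$ at each tight site, and for each link join $u$ of the upper site to
$v$ of the lower site. This produces a path $w_0,\dots,w_n$ with $n\ge1$.

By Proposition~\ref{p-blocks}, exactly two terms in the equation of $w_i$ are
not $\sim0$. There is one for each edge at $w_i$, and for $i=0,n$ there is
one for the input from an outer gap. Up to sign, the term belonging to the
edge from $w_i$ to $w_j$ is as follows.
\begin{itemize}
\item At a tight site $I$ it is $\sim\alpha_{I,p_I}w_i^{p_I-1}w_j^{p_I}$.
\item For a link $I$ with ends $a<b$ it is, by (\ref{transfer}), a function
$\vartheta\in\cA$ with
\begin{equation}\label{link}
\sigma(i\partial_t)\vartheta\sim w_j,\qquad
\sigma(-\delta)=
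\begin{cases}
s_I(b-\delta)&\text{if $w_j$ belongs to the upper site},\\
s_I(a+\delta)&\text{if $w_j$ belongs to the lower site}.
\end{cases}
\end{equation}
Here $\sigma(0)\ne0$, because $a,b\in[-\Lambda_I,\Lambda_I]\setminus D_I$ by
(\ref{LV}).
\end{itemize}

Let $\gamma_i=p_I$ if the edge $w_{i-1}w_i$ belongs to a tight site $I$, and
let $\gamma_i=1$ if it belongs to a link. Define a matrix $\sA$ by
\begin{equation}\label{matrix}
(\sA y)_i=\big[(\gamma_{i+1}-1)y_i+\gamma_{i+1}y_{i+1}\big]
-\big[(\gamma_i-1)y_i+\gamma_iy_{i-1}\big],\qquad0\le i\le n,
\end{equation}
where the first bracket is omitted for $i=n$ and the second for $i=0$. Let
$\sA(\delta)$ be obtained from $\sA$ by multiplying each bracket which
belongs to a link by the corresponding factor $\sigma(0)/\sigma(-\delta)$.
Then $\sA(\delta)$ is meromorphic in $\delta$, and $\sA(0)=\sA$.

\begin{lemma}\label{l-det}
$\det\sA\ne0$.
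\end{lemma}

\begin{proof}
For a single site $I$ we have $|\det\sA|=q_I$. For a longer block put
$y_i=b_I$ if $w_i=u_I$, and $y_i=-a_I$ if $w_i=v_I$. Each bracket in the
$i$th row then equals $W-y_i$, which up to sign is the level of the $i$th
equation. Thus $\sA y=(\pm\lambda,0,\dots,0,\pm\lambda')$. Since $\lambda$
and $\lambda'$ are independent, a rational dependence among the rows involves
only the rows $0<i<n$. These rows are independent, because $y_{i+1}$ first
appears in the row $i$.
\end{proof}

\subsection*{Isolation of the ends}

We need a variant of the classical estimates of the logarithmic derivative.

\begin{lemma}\label{l-points}
Let $L>0$, and let $\mathcal F\subset\cA$ be a finite set of functions which
are not $\sim0$. There are points $\tau_l\in\C$ with
$\operatorname{Im}\tau_l\to+\infty$ such that, for each $f\in\mathcal F$,
\[
\log|f(\tau_l)|=o(\operatorname{Im}\tau_l),\qquad
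\max_{-L\le s\le L}\Big|\frac{f(\tau_l+s)}{f(\tau_l)}-1\Big|\to0 .
\]
\end{lemma}

\begin{proof}
The product $P$ of all $f\in\mathcal F$ has $0\in\Spec P$. Given
$\varepsilon>0$, choose $\chi\in C_0^\infty(-\varepsilon,\varepsilon)$ with
$\chi\hat P\ne0$. The function $\chi(i\partial_t)P$ is the convolution of
$P(\cdot+il)$ with a kernel whose $L^1$ norm is $O(e^{\varepsilon l})$. Hence
there are points $t_l$ with $\operatorname{Im}t_l=l$ and
$\log|P(t_l)|=o(l)$.

For $f\in\mathcal F$ the function $U_l(z)=l^{-1}\log|f(t_l+lz)|$ is
subharmonic in the unit disc, $U_l\le C/l$, and $U_l(0)\to0$. By the mean
value inequality, $U_l\to0$ in $L^1$. Then the positive measures
$\Delta U_l$ tend to zero on compact sets, and the Riesz decomposition gives
$\nabla U_l\to0$ in $L^1_{\rm loc}$. Since
$|\nabla U_l(z)|=|\dot f/f|(t_l+lz)$, we obtain
\[
|U_l(z)|+\int_{-L}^L|\dot f/f|(t_l+lz+s)\,ds\longrightarrow0
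\qquad\text{in }L^1(|z|<1/2).
\]
Pass to a subsequence which converges almost everywhere for all
$f\in\mathcal F$, and put $\tau_l=t_l+lz$ for a common point of convergence
$z$.
\end{proof}

\begin{proposition}\label{p-isolated}
For each $J$, the points $a_J$ and $b_J$ are isolated in $\Sigma_J$.
\end{proposition}

\begin{proof}
We treat each block after those which feed it. By induction and
Lemma~\ref{l-basic}\,(iii), an input from an outer gap is an isolated point
of the spectrum of that gap. So the corresponding term is $\sim$ a nonzero
constant.

Apply Lemma~\ref{l-points} with $L=\max L_J$ to the functions $w_i$, the link
terms $\vartheta$, and those of their first derivatives which are not
$\sim0$. Call a sequence negligible if it is
$O(e^{-\varepsilon\operatorname{Im}\tau_l})$ for some $\varepsilon>0$. If
$f\sim0$, then $f(\tau_l)$ is negligible. By the Paley--Wiener theorem, the
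operator in (\ref{link}) is the convolution with an integrable function
supported in $[-L,L]$. Therefore, up to negligible terms,
\[
w_j(\tau_l)=(\sigma(0)+o(1))\vartheta(\tau_l),\qquad
\dot w_j(\tau_l)=(\sigma(0)+o(1))\dot\vartheta(\tau_l).
\]
The two main terms of each equation have the same logarithmic derivative at
$\tau_l$, up to a negligible error. For the vector with components
$y_i=\dot w_i(\tau_l)/w_i(\tau_l)$ this means that $(\sA+o(1))y$ is
negligible. By Lemma~\ref{l-det}, $y$ is negligible, and so is
$\dot w_i(\tau_l)$. By the choice of $\tau_l$ this forces $\dot w_i\sim0$.
Thus $0$ is isolated in $\Spec w_i$.

It remains to consider the function omitted from the path at an active open
end $I$, say $v_I$. Its equation gives $u_I^{p_I}v_I^{p_I-1}\sim{\rm const}$,
and $u_I\sim{\rm const}\ne0$. Hence $v_I^{p_I-2}\dot v_I\sim0$, so that
$\dot v_I\sim0$.
\end{proof}

\subsection*{Absence of accumulation points}

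\begin{proposition}\label{p-finite}
All the sets $S_J$ are finite.
\end{proposition}

\begin{proof}
Otherwise let $\delta_0$ be the least depth of an accumulation point of the
spectra of the functions $u_J$, $v_J$, $1\le J\le N$. By
Proposition~\ref{p-isolated}, $\delta_0>0$. For $f\in\cA$ let
$\langle f\rangle$ be the germ of $\hat f$ at $-\delta_0$, taken modulo
distributions supported at this point. Thus $\langle f\rangle=0$ if and only
if $-\delta_0$ is not an accumulation point of $\Spec f$. Multiplication by
an analytic function which is not identically zero is injective on these
classes.

Let $\cA_0$ consist of those $f\in\cA$ whose spectrum has no accumulation
points of depth less than $\delta_0$. For any $\delta<\delta_0$, such a
function is a trigonometric polynomial plus a function with spectrum at
depths $\ge\delta$. Hence $\cA_0$ is an algebra. We claim that
\begin{equation}\label{leibniz}
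\langle fg\rangle=f[0]\langle g\rangle+g[0]\langle f\rangle,\qquad
\langle e^{i\delta t}f\rangle=0\qquad(f,g\in\cA_0,\ \delta>0).
\end{equation}
The second formula is clear. For the first, note that the spectra of
$f-f[0]$ and $g-g[0]$ lie at depths $\ge\varepsilon$ for some
$\varepsilon>0$. Splitting both functions at the depth
$\delta_0-\varepsilon/2$, we see that their product is a trigonometric
polynomial plus a function with spectrum at depths
$\ge\delta_0+\varepsilon/2$.

We show, block by block, that $\langle u_I\rangle=\langle v_I\rangle=0$. By
(\ref{transfer}), (\ref{leibniz}) and the equalities $S_0=\Sigma_1$,
$S_N=\Sigma_N$, those terms of our equations which are $\sim0$ have class
zero. By the induction hypothesis, so do the terms of the inputs from outer
gaps. The term of a tight site has the class of its leading monomial, and for
a link $\sigma\langle\vartheta\rangle=\langle w_j\rangle$. Divide each of the
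two main terms of an equation by its constant coefficient. We obtain, after
clearing denominators,
\[
\sA(\delta)y=0,\qquad y_i=\langle w_i\rangle/w_i[0],
\]
where $\delta$ is the depth variable near $\delta_0$. Since
$\det\sA(\delta)\not\equiv0$ by Lemma~\ref{l-det}, we get $y=0$. For the
function omitted at an active open end, say $v_I$, we have
$\langle u_I^{p_I}v_I^{p_I-1}\rangle=0$, whence $\langle v_I\rangle=0$ by
(\ref{leibniz}).

So all the classes vanish, contrary to the choice of $\delta_0$.
\end{proof}

\section{Reduction to an arithmetic progression}\label{s-line}

\begin{proposition}\label{p-line}
The set $\Sigma_1$ lies on a rational line.
\end{proposition}

\begin{proof}
Suppose not. Regard the frequencies as rational points of a
finite-dimensional space, the $\Q$-span of all $S_J$. The convex hull of
$\Sigma_1$ in this space is a polytope of dimension at least two. Choose one
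of its edges, with direction $\epsilon$. A generic real-valued $\Q$-linear
functional $\ell$ in the normal cone of this edge has kernel $\Q\epsilon$.
Let $\Top S$ denote the set of points of $S$ where $\ell$ is maximal. There
are two additive orders which refine $\ell$; they differ in the sign of
$\epsilon$. Section~\ref{s-blocks} applies to both.

Consider the following property of a site $J$:
\begin{equation}\label{PJ}
\ell\text{ is not constant on }\Sigma_J,\qquad
\#\Top\Sigma_J\ge2,\qquad\Top\Sigma_J\subset\Top S_{J-1}.
\end{equation}
It holds for $J=1$. We show that if it holds for $J$, then $J<N$ and it holds
for $K=J+1$. This will be a contradiction.

Let $f_+$ and $f_-$ be the parts of $\beta_J$ on which $\ell$ is maximal and
minimal. The part of $g_J$ on which $\ell$ is maximal is
$\alpha_{J,p_J}f_+^{p_J}\bar f_-^{\,p_J-1}$. Up to an exponential factor, it
is a polynomial in one exponential which has a multiple nonzero root. Hence
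it has at least three terms (the simplest case of Haj\'os' lemma). By
Lemma~\ref{l-basic}\,(ii), the set $\Top S_J=\Top\Gamma_J$ has at least three
points and is disjoint from $\Sigma_J$. In particular, $J<N$.

By (B1), a rational line contains at most two points of $\bigcup_ID_I$. So
$\Sigma_K$ meets $\Top S_J$, that is, $\Top\Sigma_K\subset\Top S_J$.

Suppose that $\Top\Sigma_K=\{b_K\}$. Then $b_K$ is on a line with two points
of $D_J$, so $b_K\in V_J$. Either $K$ is passive, or $\ell(d_K)>0$ and
$\max\Gamma_K>\max S_J$. Both cases contradict Corollary~\ref{c-notV}. Thus
$\#\Top\Sigma_K\ge2$.

It remains to exclude the case in which $\ell$ is constant on $\Sigma_K$.
Then $\Gamma_K\subset b_K+\Q\epsilon$, while $\ell$ takes smaller values on
$\Sigma_J$. So $h_K^-\notin\Gamma_K$ for both orders. By
Proposition~\ref{p-blocks}, for each order $K$ is an active open end, upper
in its link, and both its levels are inputs from the outer gap. The two
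values of $h_K^+$ are the two extreme points of $\Gamma_K$. If the outer gap
were the same for both orders, the line $b_K+\Q\epsilon$ would lie in
$V_{\le J}$ or in $V_{\ge K}$. This contradicts (\ref{LV}), since $b_K\in\cL$
is not the terminal at $K$.

Hence for one order, which we call the first, the levels of $K$ are inputs
$\xi^\pm\in V_{\le J}\setminus\{0\}$ from the gap $J$. For the second order
they are $\eta^\pm\in V_{\ge K}\setminus\{0\}$, the gap $J$ is a link, and
$\eta^-\in\Sigma_J$. Both $\xi^+-\eta^+$ and $\xi^--\eta^-$ are nonzero
elements of $\Q\epsilon$, so $\xi^+$ and $\xi^-$ are linearly dependent.

Now use the first order. The ends of $S_J$ are $\xi^\pm\notin\Sigma_K$, so
$K$ does not feed $J$, and $a_J\in V_{\le J}$ by
Proposition~\ref{p-blocks}\,(ii). Since $\ell(a_J)=\ell(\eta^-)$, the point
$a_J$ lies on the line through $\xi^-$ and $\eta^-$. Therefore $a_J=\xi^-$.
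Thus $\xi^-\in\Sigma_J$, while $\xi^+\notin\Sigma_J$. By
Proposition~\ref{p-blocks}\,(i), $\xi^+$ and $\xi^-$ are independent, which
is a contradiction.
\end{proof}

A finite subset of a rational line lies in an arithmetic progression. So
Propositions~\ref{p-finite} and \ref{p-line}, together with
Lemma~\ref{l-basic}\,(iv), prove Theorem~\ref{t-finite}.

\section{Reduction to one frequency}\label{s-point}

We return to the usual order. Some block is fed by no other block, and its
inputs from the outer gaps lie in the sets $D_I$. In particular, these sets
are not all empty. All frequencies lie on one rational line $\cL$, which
contains at most two points of $\bigcup_ID_I$. Hence $\cL$ contains exactly
two such points $\lambda$, $\lambda'$, and they are the inputs of this block.
To prove Theorem~\ref{t-main}, we have to show that the degrees are
exceptional.

\subsection*{Trapped modes in one gap}

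\begin{proposition}\label{p-one}
If $\lambda,\lambda'\in D_J$, then the degrees are $(q,q)$, $(q,q',qq')$ or
$(qq',q',q)$.
\end{proposition}

\begin{proof}
The ends of $S_J$ are $\lambda$, $\lambda'$. By Lemma~\ref{l-infl} and its
mirror image, all sites are active, the intervals $[a_I,b_I]$ have a common
center $\omega_0$, and
\[
d_{I+1}=q_Id_I\ \ (I<J),\qquad q_Jd_J=q_{J+1}d_{J+1},\qquad
d_{I-1}=q_Id_I\ \ (I>J+1).
\]

Suppose that $\Sigma_I$ has more than two points. Then the least positive
depth $\delta$ occurring in $u_I$ or $v_I$ is at most $d_I/2$. Let $y$, $y'$
be the coefficients of $u_I/u_I[0]$ and $v_I/v_I[0]$ at this depth. The
numbers $p_Iy+(p_I-1)y'$ and $(p_I-1)y+p_Iy'$ are not both zero, so
$\Gamma_I$ has a point at distance $\delta$ from one of its ends. For
$I=J,J+1$ this is impossible: by Lemma~\ref{l-basic}, all points of
$\Gamma_I$ other than its ends lie in the middle third of its convex hull.
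The same argument then applies to $I=J-1,J-2,\dots$ and to
$I=J+2,J+3,\dots$. Thus
\[
\Sigma_I=\{\omega_0\pm d_I/2\},\qquad
\Gamma_I\subset\omega_0+(\Z+\tfrac12)d_I,\qquad1\le I\le N.
\]

Let $I$, $K$ be neighbors with $d_I<d_K$. Then
$b_I\notin\Sigma_K\cup\Gamma_K\cup\{\lambda,\lambda'\}$. By
Lemma~\ref{l-basic}, $K$ has a second neighbor $I'$ with
$b_I\in\Sigma_{I'}$, so $d_{I'}=d_I$. If $d_J=d_{J+1}$, this rule gives $N=2$,
and $q_1=q_2$. If $d_J>d_{J+1}$, it gives $J=2$, $N=3$ and $d_1=d_3$, whence
$q_3=q_1q_2$. The case $d_J<d_{J+1}$ is symmetric.
\end{proof}

\subsection*{Trapped modes in two gaps}

Now let $\lambda\in D_J$ and $\lambda'\in D_K$ with $J<K$, and assume (B2).
The block in question is $\{J+1,\dots,K\}$. It is two-sided, with terminals
$\lambda$, $\lambda'$. We call the sites $J$ and $K+1$ its \emph{flanks}.
Statements about a flank will be made for the site $J$ and for
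$\lambda=\max S_J$; the other cases follow by symmetry.

\begin{lemma}\label{l-flank}
The site $J+1$ is tight. With $a=a_{J+1}$, the ends of $\Gamma_J$ and of
$S_J$ are $a$ and $\lambda=a+W$. In particular, $q_Jd_J=W$ and
$\Sigma_J\subset[a+W/3,\,a+2W/3]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-infl}, $S_J$ and $\Gamma_J$ have the same ends. The lower end
is not in $\Sigma_J\cup D_J$, so it equals $a$. Also $\lambda-a=W$, whether
$J+1$ is tight or an open end.

Suppose it is an open end. Then it is lower in its link, so $h_{J+1}^-=a$ and
the site is passive. The frequency $a_J\ne a$ is not in
$\Sigma_{J+1}\cup\Gamma_{J+1}$, hence it belongs to $\Sigma_{J+2}$. Since
$b_{J+2}=\lambda$, we get $d_{J+2}\ge\lambda-a_J>W/2$. This contradicts
$p_{J+2}d_{J+2}\le b_{J+2}-h^-_{J+2}=W$.
\end{proof}

Thus every active site $I$ of the block is tight, and $d_I=W/p_I\le W/2$. One
of its two gaps has a spectrum with ends $a_I$ and $a_I+W$; we say that the
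neighbor $I'$ across this gap is \emph{above} $I$. We have
\begin{equation}\label{above}
a_{I'}\ge a_I+W/2\ \text{ if $I'$ is in the block},\qquad
a_{I'}\ge a_I+W/3\ \text{ if $I'$ is a flank}.
\end{equation}
The spectrum of the other gap has ends $b_I-W$ and $b_I$, and the neighbor
\emph{below} $I$ satisfies the symmetric inequalities. Let $I_0$ be an active
site of the block for which $d:=d_{I_0}$ is smallest.

\begin{lemma}\label{l-two}
The set $\Sigma_{I_0}$ has two points, all frequencies lie in $a_{I_0}+d\Z$,
and $p_{I_0}\ge3$.
\end{lemma}

\begin{proof}
Let $\delta$ be the least positive depth occurring in $w_0,\dots,w_n$, and
let $y_i$ be the coefficient of $w_i/w_i[0]$ at this depth. If
$\#\Sigma_{I_0}>2$, then $\delta\le d/2\le W/4$. In the equations of the
block, the lower order terms of the forces have depth at least $d$. By
Lemma~\ref{l-flank}, the nonconstant parts of the terminal terms have depth
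at least $W/3$. The terms which are $\sim0$, and the errors in (\ref{link}),
have depth at least $W/2$. Hence $\sA(\delta)y=0$.

Now $\det\sA(\delta)$ is a polynomial with integer coefficients in the ratios
$s_I(b)/s_I(b-\delta)$ and $s_I(a)/s_I(a+\delta)$ from (\ref{link}). By
Lemma~\ref{l-det} this polynomial is not zero. For each link,
$a<a+\delta<b-\delta<b$ are four points of $\cL$, so by (B2) the ratios are
algebraically independent. Thus $y=0$, which is a contradiction.

It follows that $\Gamma_{I_0}\subset a_{I_0}+d\Z$. A point of
$S_{I_0-1}\cup S_{I_0}$ outside this progression lies in both sets, hence in
$(a_{I_0},b_{I_0})$, and hence in the spectra of both neighbors of $I_0$. But
these spectra are disjoint by (\ref{above}), since $2W/3>d$. So there is no
such point, and Lemma~\ref{l-basic}\,(iv) gives the second assertion.
Finally, $p_{I_0}d=W=q_Jd_J\ge3d$.
\end{proof}

\subsection*{Count of transcendence degrees}

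We shift the time and multiply $\beta$ by a complex constant, rescaling the
real coefficients $\alpha_{I,n}$ accordingly, so that
\[
\beta_{I_0}[a_{I_0}]=1,\qquad\beta_{I_0}[b_{I_0}]=r>0.
\]
Then all coefficients of $g_{I_0}$ are real.

We shall choose finitely many real numbers, called \emph{parameters}, and
\emph{mark} finitely many of the numbers $E_I(\omega)$ listed in (B2). A
complex number is \emph{known} if it is algebraic over the field generated by
the parameters, the unmarked $E_I(\omega)$, and all $k(\omega)$,
$\omega\in\cL$. The known numbers form an algebraically closed field
$\mathbb F$, invariant under conjugation. A trigonometric polynomial is known
if its coefficients are known. By (B2),
\begin{equation}\label{count}
\text{if all marked numbers are known, then their number does not exceed
the number of parameters.}
\end{equation}
Note also that (B2) implies $k(\omega)\ne0$ on $\cL$, and that
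$E_J(\lambda)$ and $E_K(\lambda')$ are equal to $\pm1$.

\begin{lemma}\label{l-rules}
\begin{enumerate}
\item Suppose the coefficients of $\beta$ and $\beta'$ at the frequency
$\omega$ are known at one end of the gap $I$. If $E_I(\omega)$ is known, they
are known at the other end. If they are not both zero, and the coefficient of
$\beta$ at the other end is known, then $E_I(\omega)$ is known.
\item Let $I$ be a site of the block. Suppose that $\beta_I$ and one of
$\theta_I^\pm$ are known, as well as the real number $\alpha_{I,1}$ (if $I$
is active) or $g_I/\beta_I$ (if $I$ is passive). Then both $\theta_I^\pm$ are
known.
\item Suppose that $\beta_{J+1}$ and $\theta_{J+1}^-$ are known, as well as
$E_J(\omega)$ for $\omega\ne a_J,b_J$, and all $E_{J-1}(\omega)$ if $J>1$.
Then $E_J(a_J)$ and $E_J(b_J)$ are known.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{transfer}), the two coefficients at the other end have the form
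\begin{equation}\label{Cpm}
C_+E+C_-E^{-1},\qquad\pm ik(\omega)(C_+E-C_-E^{-1}),\qquad E=E_I(\omega),
\end{equation}
with known $C_\pm$. Both $C_\pm$ vanish only if the data vanish.

(ii) The passive case is clear. Let $I$ be active, and let the derivative be
known on the side of the neighbor above $I$, say. By (\ref{jump}),
$g_I[\omega]$ is known for $\omega>b_I$. The values at $\omega=b_I+jd_I$, for
$j=p_I-1,\dots,1$, determine successively
$\alpha_{I,p_I},\dots,\alpha_{I,2}$. So $g_I$ is known, and (\ref{jump})
gives the other derivative.

(iii) Write $a=a_J$, $b=b_J$, $X=E_J(b)$, $Y=E_J(a)$. By (i), all
coefficients of $\beta_J$ and $\theta_J^+$ at frequencies other than $a,b$
are known. By Lemma~\ref{l-infl}, $\Spec\theta_J^-\subset[a,b]$, so
$g_J[\omega]$ is known for $\omega\notin[a,b]$. Moreover,
$\theta_J^-[\omega]=\nu_\omega\beta_J[\omega]$ for $\omega=a,b$, with known
real $\nu_\omega$. Indeed, $\nu_\omega=\kappa(\omega)$ if $J=1$, and
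$\nu_\omega=c_{J-1}(\omega)/s_{J-1}(\omega)$ otherwise, because
$a,b\notin\Sigma_{J-1}$.

Put $\xi=\beta_J[b]$ and $\eta=\overline{\beta_J[a]}$. Since
$b\notin\Sigma_{J+1}$, we have $\xi=C(X-X^{-1})$ with a known $C\ne0$. Since
(\ref{transfer}) has real coefficients, the pair $\eta$,
$\overline{\theta_J^+[a]}$ has the form (\ref{Cpm}) with $E=Y$. We now use
the identity $\bar\beta_Jg_J=\beta_J\bar g_J$. Its component at the highest
frequency $p_Jd_J$ shows that $\eta/\xi$ is known and nonzero. Its component
at the frequency $d_J$ reads
\begin{equation}\label{harm}
\eta\,g_J[b]-\xi\,\overline{g_J[a]}=R,
\end{equation}
where $R$ is a linear combination, with known coefficients, of the numbers
$\beta_J[\omega]$ and $\overline{\beta_J[\omega]}$.

If $X$ is known, then so are $\xi$, $\eta$ and $Y$. Suppose that $X$ is
transcendental over $\mathbb F$. Then $\mathbb F(X,Y)$ is a finite extension
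of $\mathbb F(X)$. Take a place of this field over $X=\infty$ or over $X=0$.
There $\xi$ and $\eta$ have poles of the same order $j>0$. So $Y$ or $Y^{-1}$
has a pole of order $j$, and $R$ has a pole of order at most $j$. Divide
(\ref{harm}) by $\xi\eta$ and evaluate at the place. By (\ref{jump}) and
(\ref{Cpm}),
\[
\nu_b\pm ik(b)\in\{\nu_a+ik(a),\ \nu_a-ik(a)\},
\]
and the places over $X=\infty$ and $X=0$ give opposite signs on the left.
Hence $k(b)^2=k(a)^2$, so $a=-b$. Then $0\in\cL$, contrary to the
independence of $\lambda$ and $\lambda'$.
\end{proof}

\begin{proposition}\label{p-two}
If $\lambda\in D_J$ and $\lambda'\in D_K$ with $J<K$, then the degrees are
$(3,5,3)$.
\end{proposition}

\begin{proof}
In both steps below we mark the four numbers $E_J(a_J)$, $E_J(b_J)$,
$E_K(a_{K+1})$, $E_K(b_{K+1})$, together with some others.

\smallskip\noindent
\textbf{Step 1: The block is a single site.}
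Suppose that it has $M\ge2$ sites. Let $I_1$ be a neighbor of $I_0$ in the
block, say above $I_0$, and let $n_1=\#\Sigma_{I_1}$. Since $d\le W/3$, the
sets $\Sigma_{I_0}$ and $\Sigma_{I_1}$ are disjoint by (\ref{above}). As
parameters we take $r$, the numbers $g_{I_0}[\omega]$ for
$\omega\in\Sigma_{I_1}$, and for each site of the block the number from
Lemma~\ref{l-rules}\,(ii). There are $M+n_1+1$ parameters.

We move away from the link between $I_0$ and $I_1$ in both directions. Each
site $I$ of the block then has a next gap and a next site. One of the ends of
$\Sigma_I$ is a level of the next site, so it is absent from the spectrum of
that site. For each $I\ne I_1$ we mark the number $E$ of the next gap at this
frequency. For $I_1$ we mark $n_1-1$ numbers, as follows. By (\ref{above}),
the spectra of $I_1$ and of the next site share at most one point, unless
$p_{I_1}=2$ and the next site is a flank.
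\begin{itemize}
\item Outside this special case, we mark $E$ of the next gap at $n_1-1$
points of $\Sigma_{I_1}$ which are not shared.
\item In the special case, we mark $E$ of the next gap at the points
$\omega\in\Sigma_{I_1}$ with $\omega<a_{I_1}+W/3$, which are not shared. At
the points $\omega\in\Sigma_{I_1}$ with $a_{I_1}+W/3\le\omega<b_{I_1}$, we
mark $E$ of the link between $I_0$ and $I_1$.
\end{itemize}
Altogether $4+(M-1)+(n_1-1)=M+n_1+2$ distinct numbers are marked. We show
that all of them are known, contrary to (\ref{count}).

The derivative at $X_{I_0}$ on the side of $I_1$ is known. Indeed, on
$\Sigma_{I_1}$ its coefficients are $\pm g_{I_0}[\omega]$. On $\Sigma_{I_0}$
they are found from (\ref{transfer}), because there $\beta_{I_1}[\omega]=0$
and $E$ is unmarked.

Next, all numbers $E$ of the link between $I_0$ and $I_1$ are known. This
needs proof only in the special case. There, by Lemma~\ref{l-rules}\,(i), we
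know $u_{I_1}[0]$ and the coefficients of $v_{I_1}$ at depths less than
$W/3$. By Lemma~\ref{l-flank}, the product $u_{I_1}^2v_{I_1}$ has no
harmonics at depths in $(0,W/3)$. This determines recursively the
coefficients of $u_{I_1}$ at these depths. The frequencies marked in the link
have depth at most $W/6$ in $u_{I_1}$, so the second part of
Lemma~\ref{l-rules}\,(i) applies to them.

Now we use Lemma~\ref{l-rules}\,(ii) and (i) alternately, in both directions.
At each frequency marked in a next gap, the coefficient of $\beta$ is nonzero
at the near end and zero at the far end, so the marked number is known. When
we reach a flank, Lemma~\ref{l-rules}\,(iii) gives its two marked numbers.

\smallskip\noindent
\textbf{Step 2: The single site has degree five.}
Now $I_0=J+1=K$. Let $p=p_{I_0}$ and $a=a_{I_0}$, and let the flank $J$ be
above $I_0$. We have $pd=W=q_Jd_J$ with $d_J\in d\Z$. If $J\ge2$, then
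$d_J=q_{J-1}d_{J-1}\ge3d$. Hence $p=3$ implies $q_J=3$ and $J=1$, and
similarly on the right. The degrees are then $(3,5,3)$.

Suppose that $p\ge4$, so that $d<W/3$. Put $g^{(j)}=g_{I_0}[a+jd]$. Since
$\bar\beta_{I_0}g_{I_0}$ is real,
\begin{equation}\label{real}
g^{(j)}+rg^{(j+1)}=g^{(-j)}+rg^{(1-j)},\qquad j\in\Z .
\end{equation}
By Lemma~\ref{l-flank}, $g^{(p-1)}=g^{(2-p)}=0$. For $j=p$ and $j=p-1$ we get
$g^{(p)}=rg^{(1-p)}$ and $rg^{(p)}=g^{(1-p)}$. Thus $r=1$.

We claim that $n:=d_J/d\le2$. The only point of $\Gamma_J$ above $b_J$ is
$\lambda$. The only points below $a_J$ are $a$ and $a+d$, and at these two
points $g_J[\omega]=-1/s_J(\omega)$. Regard $u_J$, $v_J$ as polynomials of
degree $n$ in $\zeta=e^{idt}$, and put $c=s_J(a)/s_J(a+d)$. Modulo $\zeta^n$
and up to nonzero constant factors, we have $u_J^{p_J}v_J^{p_J-1}\equiv1$ and
$u_J^{p_J-1}v_J^{p_J}\equiv1+c\zeta$. Therefore, in the same sense,
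\[
u_J\equiv(1+c\zeta)^{-(p_J-1)/q_J},\qquad v_J\equiv(1+c\zeta)^{p_J/q_J}.
\]
The exponents are not integers. So below the degree $n$, the ratio of each
coefficient of $u_J$ or $v_J$ to the preceding one is a nonzero rational
multiple of $c$. On the other hand, the $j$th coefficient of $v_J$ is the
conjugate of the $(n-j)$th coefficient of $u_J$. If $n\ge3$, comparison of
$j=1$ and $j=2$ gives $c^2\in\Q$, contrary to (B2). This proves the claim,
and so $\#\Sigma_J\le3$.

As parameters take $\alpha_{I_0,1}$ and $g_{I_0}[\omega]$ for
$\omega\in\Sigma_J\cup\{\lambda\}$. There are at most five of them. Mark
$E_K(a)$ and $E_K(a+d)$ in addition to the four numbers of the flanks. The
spectra of both flanks are disjoint from $\Sigma_{I_0}$. As in Step~1,
$\beta_{I_0}$ and $\theta_{I_0}^-$ are known, and Lemma~\ref{l-rules} shows
that all six marked numbers are known. This contradicts (\ref{count}).
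\end{proof}

We have shown that if an omega-limit trajectory is not a solitary wave, then
some $D_J$ is nonempty and the degrees are exceptional. Together with
Proposition~\ref{p-KK}, this proves Theorem~\ref{t-main}.

\section{Multifrequency solitary waves}\label{s-examples}

Here we prove Theorem~\ref{t-sharp}. Each solution $\psi$ constructed below
is periodic in $t$ up to a phase factor, and $|\psi(X_1,t)|$ is not constant.
Such a solution violates (\ref{attr}). Indeed, $\dist(\Psi(t),\bS)$ is
periodic, so (\ref{attr}) would put all $\Psi(t)$ in the closure of $\bS$.
There $\operatorname{Re}(\bar\psi\dot\psi)=0$, and $|\psi|$ would not depend
on $t$.

We first write down a continuous function which solves the free equation in
every gap, and then find the forces from the jumps of its derivative.

\begin{lemma}\label{l-force}
Let $z=e^{-idt}$ with $d\ne0$, and let $f=e^{-iat}(A+Bz)$ and
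$g=e^{-iat}G(z)$, where $G(z)=\sum_{j=1-p}^pg^{(j)}z^j$, $p\ge2$, and all
coefficients are real. If $\bar fg$ is real and $g^{(p)}A^{p-1}B^p<0$, then
$g=F(f)$ for a force $F$ of degree $2p-1$ satisfying Assumption~\ref{A}.
\end{lemma}

\begin{proof}
We have $(A+B/z)G(z)=(A+Bz)G(1/z)$. Evaluating this identity at $z=-A/B$, or
its derivative if $A^2=B^2$, we get $G(-A/B)=0$. So $G(z)/(A+Bz)$ is a real
Laurent polynomial invariant under $z\mapsto1/z$. It is therefore a
polynomial of degree $p-1$ in $|f|^2=A^2+B^2+AB(z+1/z)$, with leading
coefficient $g^{(p)}/(A^{p-1}B^p)<0$.
\end{proof}

In particular, the lemma applies if $f=A\cos\omega t$ and $g$ is a real
combination of $\cos j\omega t$ with odd $j\le q$, in which the coefficient
of $\cos q\omega t$ has the sign opposite to that of $A$.

\subsection{Equal gaps}

The following example extends the one in \cite[Section 8.1]{KK10}, where
$N=2$ and $q=3$. Let all $L_J=L>\pi/(m\sqrt{q^2-1})$. Then
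$\omega=\omega_{1,1}/q<m$. Put
\[
\psi(x,t)=\sum_Je^{-\kappa(\omega)|x-X_J|}\cos\omega t
+\mathbf 1_{[X_1,X_N]}(x)\,\Big|\sin\frac{\pi(x-X_1)}{L}\Big|\cos q\omega t .
\]
At each site $\psi=A_J\cos\omega t$ with $A_J>0$, and the coefficient of
$\cos q\omega t$ in $\psi'(X_J-0,t)-\psi'(X_J+0,t)$ is negative.
Lemma~\ref{l-force} gives Theorem~\ref{t-sharp}\,(i), and also (ii) for the
degrees $(q,q)$.

\subsection{Degrees $(q,q',qq')$}

Let $L_1$ be arbitrary, and let $L_2$ be so large that $\omega_{2,2}<q'm$.
Put $\omega=\omega_{2,2}/(qq')$, so that $q\omega<m$, and
\[
\psi(x,t)=\phi(x)\cos\omega t+\chi(x)\cos q\omega t
+\mathbf 1_{[X_2,X_3]}(x)\sin\frac{2\pi(x-X_2)}{L_2}\,\cos qq'\omega t .
\]
Here $\phi=-\sinh(\kappa(\omega)(x-X_2))$ on $[X_1,X_3]$, and $\phi$ is
extended continuously by multiples of $e^{-\kappa(\omega)|x-X_2|}$. The
continuous function $\chi$ vanishes outside $(X_1,X_3)$, equals $1$ at $X_2$,
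and solves $\chi''=\kappa(q\omega)^2\chi$ in both gaps. The values of $\psi$
at the three sites are $A_1\cos\omega t$, $\cos q\omega t$ and
$A_3\cos\omega t$, with $A_1>0>A_3$. The highest harmonics of the jumps are
\[
-\chi'(X_1+0)\cos q\omega t,\qquad-\frac{2\pi}{L_2}\cos qq'\omega t,\qquad
\frac{2\pi}{L_2}\cos qq'\omega t,
\]
and $\chi'(X_1+0)>0$. Lemma~\ref{l-force} gives forces of degrees $q$, $q'$,
$qq'$. Reflection gives the degrees $(qq',q',q)$.

\subsection{Degrees $(3,5,3)$}

Let $n$ be a large odd number, and let $(L_1,L_2)$ be close to
\[
L_1^0=\frac{4\pi n}{3m},\qquad L_2^0=\frac{4\pi(n+2)}{3m}.
\]
Define the progression $\Omega_j=\Omega_0+jd$ by $\Omega_3=\omega_{1,n}$ and
$\Omega_{-2}=-\omega_{2,n+2}$. At $(L_1^0,L_2^0)$ we have
$\Omega_j=(2j-1)m/4$, so $|\Omega_j|<m$ for $-1\le j\le2$. With
$z=e^{-idt}$, prescribe the values of $e^{i\Omega_0t}\psi$ at the three sites
to be
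\[
B(z/y+z^2),\qquad1+rz,\qquad B'(1/y'+z^{-1}),
\]
where $r,y,y',B,B'>0$. Extend each harmonic to an $H^1$ solution of the free
equation in the gaps. Add the Dirichlet mode of frequency $\Omega_3$ in the
gap $1$ and that of frequency $\Omega_{-2}$ in the gap $2$, with slopes
$\tau,\tau'>0$ at the left ends. Since $n$ is odd, these modes contribute
$-\tau$, respectively $-\tau'$, to the jumps at both ends of their gaps. So
the sign conditions of Lemma~\ref{l-force} hold with $p=2,3,2$, and it remains
to make $\bar fg$ real at each site.

Put $\mu_j=1/s_1(\Omega_j)$ and $\mu_j'=1/s_2(\Omega_{1-j})$ for $j=0,1,2$,
and
\begin{gather*}
\nu_1=\kappa+\frac{c_1}{s_1},\qquad\nu_2=\frac{c_1}{s_1}+\frac{c_2}{s_2},
\qquad\nu_3=\frac{c_2}{s_2}+\kappa,\\
\Delta_1=\nu_1(\Omega_1)-\nu_1(\Omega_2),\qquad
\Delta_2=\nu_2(\Omega_1)-\nu_2(\Omega_0),\qquad
\Delta_3=\nu_3(\Omega_0)-\nu_3(\Omega_{-1}).
\end{gather*}
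By (\ref{transfer}), a harmonic of unit amplitude at the site $J$ contributes
$\nu_J$ to the jump at $X_J$, and $-1/s_I$ to the jump at the neighbor across
the gap $I$. The conditions at the sites $1$ and $3$ are therefore
\[
\tau=\mu_0y,\quad\Delta_1B=\mu_0(1-y^2)+\mu_1ry,\qquad
\tau'=\mu_0'ry',\quad\Delta_3B'=\mu_0'r(1-y'^2)+\mu_1'y' .
\]
They define $\tau,\tau',B,B'$. The conditions (\ref{real}) at the site $2$,
for $j=3,2,1$, are
\begin{equation}\label{sys}
\tau=r\tau',\qquad\mu_2B+r\tau=\tau'+r\mu_2'B',\qquad
r\Delta_2=\frac{\mu_1B}{y}+r\mu_2B-\mu_2'B'-\frac{r\mu_1'B'}{y'} .
\end{equation}

Take $L_1=L_1^0$. Since $\nu_2$ is even and
$\Omega_0+\Omega_1=\omega_{1,n}-\omega_{2,n+2}$, the quantity $\Delta_2$ is
comparable to $(L_2^0-L_2)/n$ for $|L_2-L_2^0|\le1$. The numbers $\mu_j$ are
exponentially small in $n$, and $\Delta_1$, $\Delta_3$ have a common positive
limit. Hence, for any fixed $\sigma\in\R$, we can achieve
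$\Delta_1\Delta_2=\sigma\mu_0\mu_2$ with an exponentially small $L_2-L_2^0$.
Then, as $n\to\infty$,
\[
\frac{\mu_1}{\mu_0}\to1,\qquad\frac{\mu_1}{\mu_2}\to0,\qquad
\frac{\mu_0'}{\mu_0},\ \frac{\mu_1'}{\mu_0}\to\rho=e^{-8\pi\kappa(m/4)/(3m)},
\qquad\frac{\mu_2'}{\mu_2}\to\rho_2=e^{-8\pi\kappa(3m/4)/(3m)},
\]
where $\rho<\rho_2<1$. Divide the first two equations in (\ref{sys}) by
$\mu_0$ and the third by $\mu_0\mu_2/\Delta_1$. They converge, in
$C^1_{\rm loc}$ of the region $r,y,y'>0$, to
\[
y=\rho r^2y',\qquad ry=\rho ry',\qquad
r\sigma=r(1+ry-y^2)-\rho\rho_2(r+y'-ry'^2).
\]
The first two equations have independent gradients on their solution curve
$r=1$, $y=\rho y'$. On this curve the third equation becomes
\[
\sigma=1-\rho\rho_2+\rho(1-\rho_2)y'+\rho(\rho_2-\rho)y'^2,
\]
and the right-hand side has a positive derivative. Choose $\sigma$ so that
$y'=1$ is a root. For large $n$, the implicit function theorem gives a
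nondegenerate solution of (\ref{sys}) close to $(r,y,y')=(1,\rho,1)$, with
$\tau,\tau',B,B'>0$. Fix such an $n$. The solution persists for all nearby
$(L_1,L_2)$. This completes the proof of Theorem~\ref{t-sharp}.

\appendix

\section{Almost all positions are nonresonant}\label{s-generic}

We prove Proposition~\ref{p-generic}. We disregard the restriction
$\omega_{J,n}\le\Lambda_J$, so that the null set does not depend on the
degrees. We use the standard fact that the signs of the square roots of
nonconstant, squarefree, pairwise coprime polynomials can be changed
independently by automorphisms over the field of rational functions.

For almost all $L=(L_1,\dots,L_{N-1})$ the numbers $t_J=\pi/(mL_J)$ are
algebraically independent. The fact just quoted then applies to
$\omega_{J,n}/m=\sqrt{1+n^2t_J^2}$ and gives (B1).

For (B2), fix $J<K$, $\lambda=\pm\omega_{J,n}$, $\lambda'=\pm\omega_{K,n'}$,
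and finitely many rational numbers $r$. Put
$\omega_r=(1-r)\lambda+r\lambda'$. The sets where $\omega_r=\pm m$ have
measure zero. On any ball which avoids them, the exponents $L_Ik(\omega_r)$
are analytic algebraic functions of $L$.

We claim that these functions, for $(I,r)\ne(J,0),(K,1)$, are linearly
independent over $\Q$ modulo constants. Suppose that
\[
\sum_rk(\omega_r)\sum_IC_{I,r}L_I={\rm const},\qquad C_{J,0}=C_{K,1}=0 .
\]
Take $\lambda$, $\lambda'$ and $L_I$, $I\ne J,K$, as independent variables.
Then $L_J=\pm\pi n/k(\lambda)$ and $L_K=\pm\pi n'/k(\lambda')$. The
polynomials $\omega_r^2-m^2$ in $\lambda,\lambda'$ are squarefree and pairwise
coprime. Changing the sign of $k(\omega_r)$ for one $r\ne0,1$, we find that
$C_{I,r}=0$ for all $I$. What remains is a linear combination of the distinct
nonconstant monomials $L_I/L_J$, $I\ne J$, and $L_I/L_K$, $I\ne K$. So its
coefficients vanish too, and the claim follows.

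Consequently, distinct monomials in the functions $E_I(\omega_r)$ have the
form $e^{f_j}$, with algebraic $f_j$ whose differences are not constant. Such
exponentials are linearly independent over the algebraic functions. This is
classical (see \cite{Ax} for a far more general theorem), and we recall the
argument. Restrict to a generic line, take a shortest nontrivial relation,
divide it by its first term, and differentiate. By minimality every term of
the result vanishes, so some $e^{f_i-f_j}$ with $i\ne j$ is algebraic. But
this function has an essential singularity at a pole of $f_i-f_j$.

Now consider a polynomial in the $E_I(\omega_r)$ whose coefficients are
polynomials over $\Q$ in the $k(\omega_r)$. Either all its coefficients vanish
identically on the ball, or it is a nonzero analytic function of $L$ and
vanishes only on a null set. Countably many choices of the data, of the ball
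and of the polynomial suffice. Hence (B2) holds for almost all $L$. \qed

\end{document}
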